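\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the $3$-flow theorem for graphs\\ with forbidden edge-cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to Tutte's $3$-flow conjecture, $4$-edge-connectivity forces a nowhere-zero $3$-flow. Li and Li recently confirmed this for graphs with no essential edge-cut of size between $6$ and $40$. We give a short, self-contained proof of a stronger theorem: a $4$-edge-connected graph with no essential edge-cut of size between $6$ and $13$ is $\Z_3$-connected. In particular, all $4$-edge-connected, essentially $14$-edge-connected graphs are $\Z_3$-connected, which answers a question of Li and Li. The proof consists of one edge count and some elementary linear algebra. It uses no edge lifting, no tree packing, and no form of the weak $3$-flow theorem.
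\end{abstract}

\section{Introduction}

All graphs are finite; parallel edges are allowed and loops are not. A \emph{nowhere-zero $3$-flow} is an orientation together with edge values in $\{1,2\}$ such that inflow equals outflow at each vertex. The \emph{imbalance} of an orientation at a vertex $v$ is $d^+(v)-d^-(v)$. By a classical theorem of Tutte (see \cite{Tutte,LTWZ}), a graph has a nowhere-zero $3$-flow exactly when it has an orientation with all imbalances divisible by $3$. Following Jaeger, Linial, Payan, and Tarsi \cite{JLPT}, call $G$ \emph{$\Z_3$-connected} if every $\beta:V(G)\to\Z_3$ with sum zero is the imbalance function, modulo $3$, of some orientation. Taking $\beta=0$ shows that such a graph has a nowhere-zero $3$-flow.

\begin{conjecture}[Tutte]\label{conj}
If $G$ is $4$-edge-connected, then $G$ has a nowhere-zero $3$-flow.
\end{conjecture}

Thomassen \cite{Thomassen} proved the weak $3$-flow theorem, that edge-connectivity $8$ is sufficient. Lov\'asz, Thomassen, Wu, and Zhang \cite{LTWZ} lowered $8$ to $6$, and also settled Conjecture~\ref{conj} for graphs without edge-cuts of size $5$. Li and Li \cite{LiLi} allowed such cuts and excluded an interval of larger sizes instead. As in their paper, an \emph{edge-cut} of a connected graph is a minimal disconnecting set of edges, so both of its sides are connected. It is \emph{essential} if each side contains an edge. A graph is \emph{essentially $k$-edge-connected} if all its essential edge-cuts have size at least $k$.

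\begin{theorem}[Li--Li \cite{LiLi}]\label{thm:lili}
A $4$-edge-connected graph with no essential edge-cut of size in $\{6,\dots,40\}$ has a nowhere-zero $3$-flow.
\end{theorem}

This covers $4$-edge-connected graphs that have no edge-cut of these sizes at all, and those that are essentially $41$-edge-connected. The proof in \cite{LiLi} goes through an auxiliary extension theorem for preorientations. It combines edge lifting, the density bound of \cite{LMSWW}, and a case analysis that finds $K_{4,4}$ minus an edge. An appendix to \cite{LiLi} treats the two special cases separately and improves their constants from $40$ and $41$ to $20$ and $23$. It uses Mader's splitting theorem, the Nash-Williams--Tutte theorem, and the results of Han, Lai, and Li \cite{HLL} on four disjoint spanning trees. Both routes depend on \cite{LTWZ}.

We prove the following theorem without any of these tools. It contains Theorem~\ref{thm:lili} and both improvements.

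\begin{theorem}\label{thm:main}
A $4$-edge-connected graph with no essential edge-cut of size in $\{6,\dots,13\}$ is $\Z_3$-connected. In particular, it has a nowhere-zero $3$-flow.
\end{theorem}

Li and Li \cite[Section~4]{LiLi} asked whether some constant essential edge-connectivity makes a $4$-edge-connected graph $\Z_3$-connected. The answer is a special case of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:essential}
A $4$-edge-connected, essentially $14$-edge-connected graph is $\Z_3$-connected.
\end{theorem}

We deduce these results from a density statement, which we also prove in full. A graph is \emph{nontrivial} if it has an edge.

\begin{theorem}[Density Theorem]\label{thm:density}
A graph with $n\ge2$ vertices and at least $3(n-1)$ edges has a nontrivial $\Z_3$-connected subgraph.
\end{theorem}

Theorem~\ref{thm:density} is due to Jafari \cite{Jafari}, who showed that three edge-disjoint spanning trees force $\Z_3$-connectivity and also obtained a sharper additive constant for $n\ge3$. He uses tree packing, matroid partition, and an approximation lemma based on the lattice-coset method of Alon, Buci\'c, and Davies (see \cite[Section~2]{Jafari}). Naserasr \cite{Naserasr} has treated the same principle with random spanning trees and electrical networks.

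Our proof of Theorem~\ref{thm:density} has two steps. The first finds a subgraph and edge weights on it directly from the number of edges, by repeatedly adding $1$ to the weight of a suitable edge. This removes the need for spanning trees and matroids. It is a variant of the reweighting argument of Cohen et al.\ \cite{CLMMPS}, who decrease weights instead. The second step chooses a nearest point in a lattice coset and rounds a fractional orientation. Its idea belongs to the work cited in the previous paragraph.

In Section~\ref{sec:prelim} we recall two basic facts and derive Theorems~\ref{thm:main} and~\ref{thm:essential} from the Density Theorem. The latter is proved in Section~\ref{sec:density}. Section~\ref{sec:remarks} comments on the hypotheses and the constant.

\section{Preliminaries}\label{sec:prelim}

For $X\subseteq V(G)$, write $e(X)$ for the number of edges with both ends in $X$, and $d(X)$ for the number with exactly one end in $X$. For a subgraph $H$, the graph $G/H$ results from identifying the vertices of $H$ and discarding loops.

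\subsection{Two basic facts}

The following facts are standard (see \cite{Lai}).

\begin{proposition}\label{prop:basic}
\textup{(i)} Two parallel edges form a $\Z_3$-connected graph.

\textup{(ii)} If $H$ is a subgraph of $G$, and both $H$ and $G/H$ are $\Z_3$-connected, then so is $G$.
\end{proposition}

\begin{proof}
(i) The imbalance at one end can be $-2$, $0$, or $2$.

(ii) Let $\beta:V(G)\to\Z_3$ have sum zero. Use $G/H$ to orient $G$ so that $\beta$ is realized at every vertex outside $H$, directing the edges with both ends in $V(H)$ arbitrarily. The imbalances now required from the edges of $H$ sum to zero modulo $3$, so we can realize them by reorienting $H$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:essential} from the Density Theorem}

We count the edges inside a minimal set with small boundary. Minimal sides of small cuts are also used in \cite{HLL,LiLi}, and the count is a compact form of the discharging in the appendix of \cite{LiLi}.

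Let $G$ be a counterexample to Theorem~\ref{thm:main} with as few vertices as possible. A single vertex is $\Z_3$-connected, so $|V(G)|\ge2$.

\begin{claim}\label{cl:reduced}
No nontrivial subgraph of $G$ is $\Z_3$-connected, and $G$ is simple.
\end{claim}

\begin{proof}
Suppose that $H$ is such a subgraph. Being $\Z_3$-connected, $H$ is connected. Hence every edge-cut of $G/H$ is an edge-cut of $G$, and it is essential in $G$ if it is essential in $G/H$. Thus $G/H$ is a single vertex or a smaller graph satisfying the hypotheses. In either case it is $\Z_3$-connected, and Proposition~\ref{prop:basic}(ii) gives a contradiction. Proposition~\ref{prop:basic}(i) now excludes parallel edges.
\end{proof}

Choose an inclusion-minimal set $X\subseteq V(G)$ with
\[
 |X|\ge2\qquad\text{and}\qquad d(X)\le5 .
\]
This is possible because $V(G)$ has both properties. Each component of $G-X$ sends at least four edges to $X$, so $G-X$ is connected or empty.

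\begin{claim}\label{cl:degree}
Every edge $uv$ with $u,v\in X$ satisfies $d(u)+d(v)\ge16$.
\end{claim}

\begin{proof}
Otherwise $d(\{u,v\})=d(u)+d(v)-2$ lies between $6$ and $13$. Let $C$ be the vertex set of any component of $G-\{u,v\}$. Since $G$ is simple with minimum degree at least $4$, we have $|C|\ge2$. The graph $G-C$ contains the edge $uv$, and it is connected because every other component has a neighbor in $\{u,v\}$. So the edges leaving $C$ form an essential edge-cut of size at most $13$. By hypothesis, $d(C)\le5$.

The numbers $d(C)$ add up to $d(\{u,v\})\ge6$, so there are at least two components. At most one of them meets $G-X$. Any other lies in $X\setminus\{u,v\}$, contrary to the minimality of $X$.
\end{proof}

For an edge $uv$ inside $X$, the inequality $(d(u)-4)(d(v)-4)\ge0$ and Claim~\ref{cl:degree} give
\[
 d(u)d(v)\ge4\bigl(d(u)+d(v)\bigr)-16\ge3\bigl(d(u)+d(v)\bigr),
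 \qquad\text{so}\qquad \frac1{d(u)}+\frac1{d(v)}\le\frac13 .
\]
Let each vertex of $X$ share one unit equally among its edges in $G$. An edge inside $X$ receives at most $1/3$, and an edge leaving $X$ receives at most $1/4$. Therefore
\[
 |X|\le\frac{e(X)}3+\frac54 .
\]
As $e(X)$ is an integer, $e(X)\ge3|X|-3$. The Density Theorem, applied to $G[X]$, contradicts Claim~\ref{cl:reduced}. This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:essential}.\qed

\section{Proof of the Density Theorem}\label{sec:density}

We first recall effective resistance and verify the two properties of it that we need. Consider a nontrivial graph on a vertex set $V$, with a fixed reference orientation. For an edge $e$ directed from $u$ to $v$, put $a_e=\mathbf 1_u-\mathbf 1_v\in\R^V$. Let $W$ be the span of the vectors $a_e$. It is contained in the space of vectors with coordinate sum zero, and equals that space if the graph is connected. Given edge weights $c_e\ge0$, define
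\[
 Lx=\sum_e c_e\ip{a_e}{x}\,a_e,
 \qquad
 Q_c(x)=\ip{x}{Lx}=\sum_e c_e\ip{a_e}{x}^2 .
\]
Suppose that all weights are positive. Then $L$ is symmetric and positive definite on $W$, and we write $L^{-1}$ for its inverse there. The \emph{effective resistance} of $e$ is $R_e=\ip{a_e}{L^{-1}a_e}>0$.

The identity map of $W$ is $x\mapsto\sum_e c_e\ip{a_e}{x}L^{-1}a_e$. Taking its trace gives Foster's identity \cite{Foster}:
\begin{equation}\label{eq:foster}
 \sum_e c_eR_e=\dim W\le|V|-1 .
\end{equation}
Also, for each edge $e$,
\begin{equation}\label{eq:test}
 3c_eR_e\le1
 \quad\Longleftrightarrow\quad
 3c_e\ip{a_e}{x}^2\le Q_c(x)\ \text{ for all }x\in\R^V .
\end{equation}
To see this, we may assume $x\in W$, since orthogonal projection onto $W$ changes neither $\ip{a_e}{x}$ nor $Q_c(x)$. The Cauchy--Schwarz inequality for the inner product $\ip{\cdot}{L\,\cdot}$ then gives $\ip{a_e}{x}^2\le R_e\,Q_c(x)$, with equality at $x=L^{-1}a_e\ne0$.

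Now let $G$ have $n\ge2$ vertices and $m\ge3(n-1)$ edges. The next two claims prove Theorem~\ref{thm:density}.

\begin{claim}\label{cl:weights}
Some nontrivial connected subgraph $H$ of $G$ has positive edge weights such that $3c_eR_e\le1$ for all $e\in E(H)$, where the resistances are computed in $H$.
\end{claim}

\begin{proof}
Start with weight $1$ on every edge of $G$. We increase the weights while maintaining
\begin{equation}\label{eq:invariant}
 3(c_e-1)\ip{a_e}{x}^2\le Q_c(x)
 \qquad\text{for all }e\in E(G)\text{ and }x\in\R^{V(G)},
\end{equation}
which is trivial at the start. At any stage, \eqref{eq:foster} and $m\ge3(n-1)$ give an edge $g$ with $3c_gR_g\le1$. Add $1$ to $c_g$. This does not decrease $Q_c$, so \eqref{eq:invariant} persists for $e\ne g$. For $e=g$ it follows from \eqref{eq:test} applied to the old weights.

Thus, for every integer $N\ge m$, some positive weights with total $N$ satisfy \eqref{eq:invariant}. Divide them by $N$ and take a convergent subsequence as $N\to\infty$. The limit is a nonnegative weighting $c$ with total $1$ such that
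\begin{equation}\label{eq:limit}
 3c_e\ip{a_e}{x}^2\le Q_c(x)
 \qquad\text{for all }e\in E(G)\text{ and }x\in\R^{V(G)} .
\end{equation}
Let $H$ be a nontrivial component of the subgraph formed by the edges of positive weight. If $x$ vanishes outside $V(H)$, only edges of $H$ contribute to $Q_c(x)$. Hence \eqref{eq:limit} holds in the weighted graph $H$, and \eqref{eq:test}, applied to $H$, proves the claim.
\end{proof}

\begin{claim}\label{cl:orient}
The graph $H$ is $\Z_3$-connected.
\end{claim}

\begin{proof}
All notation now refers to $H$ with the weights of Claim~\ref{cl:weights}. Let $\beta:V(H)\to\Z_3$ have sum zero, and let $s=\sum_e a_e$ be the imbalance vector of the reference orientation. Consider the integer vectors $y\in W$ with
\[
 y\equiv\beta-s\pmod 3 .
\]
Such vectors exist: any integer representative of $\beta-s$ has coordinate sum divisible by $3$, and we may subtract this sum from one coordinate. Since $L^{-1}$ is positive definite, one of them minimizes $\ip{y-s/2}{L^{-1}(y-s/2)}$. Fix this $y$ and put $p=L^{-1}(y-s/2)$.

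For each edge $e$, comparing $y$ with $y\pm3a_e$ gives $\pm6\ip{a_e}{p}+9R_e\ge0$. Hence
\[
 c_e\,|\ip{a_e}{p}|\le\tfrac32\,c_eR_e\le\tfrac12 .
\]
Since $s/2+Lp=y$, the numbers $f_e=\frac12+c_e\ip{a_e}{p}$ satisfy
\begin{equation}\label{eq:fractional}
 0\le f_e\le1\quad\text{for all }e,
 \qquad\text{and}\qquad
 \sum_e f_ea_e=y .
\end{equation}

We round $f$ in the usual way. As $y$ is integral, no vertex meets exactly one edge with $0<f_e<1$. So if there are such edges, they contain a cycle, possibly of length two. Traverse the cycle, raising $f$ on forward edges and lowering it at the same rate on backward edges, until some value reaches $0$ or $1$. This preserves \eqref{eq:fractional} and reduces the number of fractional values. We may therefore assume that every $f_e$ is $0$ or $1$.

Finally, reverse the edges with $f_e=1$. The new orientation has imbalance vector
\[
 s-2y\equiv s+y\equiv\beta\pmod3 .\qedhere
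\]
\end{proof}

\section{Remarks}\label{sec:remarks}

Theorem~\ref{thm:essential} can also be obtained by combining Jafari's theorem with a result of Lai and Li \cite{LaiLi}, which supplies three edge-disjoint spanning trees under the same hypotheses. The graphs in Theorem~\ref{thm:main} need not have three such trees. An example is a cycle of length at least four with every edge doubled.

Edge-connectivity $3$ is not enough in either theorem, however large the other constant is; see the examples in \cite[Section~1]{LiLi}. Our constant $13$ comes from the identity $\frac14+\frac1{12}=\frac13$. If essential edge-cuts of size $13$ were allowed, vertices of degrees $4$ and $11$ could be adjacent, and the count in Section~\ref{sec:prelim} would fail. On the other hand, Hasanvand \cite{Hasanvand} constructed $4$-edge-connected, essentially $6$-edge-connected graphs that are not $\Z_3$-connected. So the answer to the following problem lies between $7$ and $14$.

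\begin{problem}
Determine the least $k$ for which all $4$-edge-connected, essentially $k$-edge-connected graphs are $\Z_3$-connected.
\end{problem}

\end{document}
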